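\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Dupin Hopf hypersurfaces and taut complex submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every compact Dupin Hopf hypersurface of $\CP^n$ is a tube over a complex submanifold with parallel second fundamental form. As an application, we classify the taut complex submanifolds of $\CP^n$ in all dimensions and codimensions, and we prove the Cecil--Ryan conjecture for preimages of Hopf hypersurfaces. We also find all smooth complex hypersurfaces with the spherical two-piece property.
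\end{abstract}

\maketitle

\section{Introduction}

Throughout, submanifolds are smooth, connected and embedded, and $n\geq 2$. We give $\CP^n$ the metric of holomorphic sectional curvature $4$. For $X\subset \CP^n$, we write $\widetilde X$ for its preimage in the unit sphere $S^{2n+1}\subset\mathbb C^{n+1}$. A compact submanifold of a sphere is \emph{taut} if each Morse height function on it has as many critical points as the sum of its $\mathbb Z/2$-Betti numbers. It has the \emph{spherical two-piece property} if every nondegenerate local maximum of a height function is a global maximum. We say that $X$ has one of these properties if $\widetilde X$ has it (compare \cite{TT}).

A real hypersurface has an open dense subset on which the multiplicities of its principal curvatures are locally constant. The hypersurface is \emph{Dupin} if, on this subset, each principal curvature has zero derivative along its own principal directions. It is \emph{proper Dupin} if moreover the multiplicities are constant everywhere. A submanifold of higher codimension is Dupin if its thin tubes are. A real hypersurface of $\CP^n$ with unit normal $\eta$ is \emph{Hopf} if $J\eta$ is a principal direction at every point.

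\medskip

In \cite{BS}, Bott and Samelson prove that the orbits of the isotropy representations of symmetric spaces are taut. In \cite{Ban}, Banchoff introduces the spherical two-piece property and classifies the surfaces that have it. Pinkall \cite{Pin} and Miyaoka \cite{Miy2} show that taut submanifolds are Dupin, and Thorbergsson \cite{Tho} shows that compact proper Dupin hypersurfaces of spheres are taut. Cecil and Ryan \cite{CR85} conjecture that every compact proper Dupin hypersurface of a sphere is Lie equivalent to an isoparametric one. This holds for at most three principal curvatures (see \cite{CR85,Miy1}), but Pinkall and Thorbergsson \cite{PT} and Miyaoka and Ozawa \cite{MO} give counterexamples. The classification of taut submanifolds, and that of compact Dupin hypersurfaces, remain open in general; see \cite{CR15}.

We study these questions in complex projective space.
\begin{itemize}
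\item \textbf{Problem 1:} Classify the compact complex submanifolds of $\CP^n$ that are taut or Dupin.
\item \textbf{Problem 2:} Classify the compact Hopf hypersurfaces of $\CP^n$ that are taut or Dupin.
\end{itemize}

To our knowledge, the earlier results need homogeneity or constant principal curvatures. In \cite{GT}, Gorodski and Thorbergsson classify the irreducible representations all of whose orbits are taut. In \cite{Kim}, Kimura proves that a Hopf hypersurface with constant principal curvatures is an open part of one of the homogeneous hypersurfaces of Takagi \cite{Tak}. Without such a hypothesis there are many examples, since a thin tube over any compact complex submanifold is Hopf (see \cite{CR82,Bor}).

We call a compact complex submanifold \emph{parallel} if its second fundamental form is parallel. By Nakagawa and Takagi \cite{NT}, these are the linear subspaces and the standard embeddings, into linear subspaces, of
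\begin{equation}\label{list}
v_2(\CP^m),\quad \CP^a\times\CP^b,\quad \mathbb Q^m,\quad Gr(2,m),\quad SO(10)/U(5),\quad E_6/(Spin(10)\cdot U(1)).
\end{equation}

\medskip
\textbf{Main Results:}
\begin{enumerate}
\item A compact Hopf hypersurface of $\CP^n$ is Dupin if and only if it is taut. This happens exactly for the tubes over linear subspaces and the tubes of radius less than $\pi/4$ over the submanifolds \eqref{list}.
\item For a compact complex submanifold of $\CP^n$, the properties Dupin, taut and parallel are equivalent.
\item If $M$ is a compact Hopf hypersurface and $\widetilde M$ is proper Dupin, then $\widetilde M$ is isoparametric.
\item A smooth complex hypersurface of degree at least $2$ has the spherical two-piece property if and only if it is a quadric whose largest singular value has multiplicity at least $3$.
\end{enumerate}

The method is to evaluate a curvature identity near a point where a principal curvature is extremal. Arguments at an extremal point of the second fundamental form are due to Ros \cite{Ros}, whose pinching theorem we use in the last step. The new ingredient is the identity of Proposition \ref{identity}. When applied to the largest and to the smallest of the principal curvatures that merge at the extremal point, it gives two opposite inequalities. Compactness is essential for this argument, and we do not obtain a local classification.

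\medskip
The article is organized as follows.
\begin{enumerate}
\item Section 2 proves the identity, with one computation postponed to Appendix \ref{app}.
\item Section 3 solves Problems 1 and 2 in Theorem \ref{main} and Corollary \ref{complex}.
\item Section 4 treats the spherical two-piece property.
\end{enumerate}

\section{Dupin curvatures of complex submanifolds}

Let $X\subset\CP^n$ be a complex submanifold, not necessarily closed. We regard its tangent and normal spaces as complex vector spaces with Hermitian product $\la\,,\ra$, linear in the first variable. The metric is $\re\la\,,\ra$. The second fundamental form $Q$ is complex bilinear. By the Codazzi equation, $C=\nabla Q$ is symmetric, and hence complex trilinear.

For a normal vector $\nu$, the shape operator $A=A_\nu$ is determined by
\[
\la w,A_\nu u\ra=\la Q(u,w),\nu\ra .
\]
Thus $A_\nu u$ is complex linear in $\nu$ and antilinear in $u$. Let $E_s$ be the real eigenspace of $A$ for the eigenvalue $s$. Then $E_{-s}=iE_s$, and $F_s=E_s+iE_s$ is the kernel of the Hermitian operator $A^2-s^2$.

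Let $UX$ be the unit normal bundle. The normal connection splits its tangent spaces into horizontal and vertical parts. The gradient of a function on $UX$ therefore has a horizontal part, which is a tangent vector of $X$, and a vertical part, which is a normal vector.

\begin{proposition}\label{identity}
Let $\mathcal U\subset UX$ be an open set on which the eigenvalues of $A_\nu$ have constant multiplicities. Let $\sigma>0$ be one of these eigenvalues, and let $c$ and $m$ be the horizontal and vertical parts of its gradient. Assume that
\begin{equation}\label{dupin}
\re\la w,c\ra=0\quad\text{for all } w\in E_\sigma
\end{equation}
at every point of $\mathcal U$. Then $m$ is orthogonal to $\nu$ and $i\nu$, and
\begin{equation}\label{key}
\sigma^2-1+|m|^2=\sum_{\tau\neq\sigma}\frac{|c_\tau|^2}{\sigma^2-\tau^2}.
\end{equation}
Here $\tau$ runs over the non-negative eigenvalues of $A_\nu$, and $c_\tau$ is the component of $c$ in $F_\tau$.
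\end{proposition}

\begin{proof}
Let $v\in E_\sigma$ be a unit vector and put $q=Q(v,v)$. Then $\la q,\nu\ra=\sigma$. Differentiating this equality along a unit section of $E_\sigma$, we get
\begin{equation}\label{gradient}
\la w,c\ra=\la C(w,v,v),\nu\ra\ \text{ for all } w\in T_xX,\qquad m=q-\sigma\nu .
\end{equation}
In particular $\la m,\nu\ra=0$ and $|q|^2=\sigma^2+|m|^2$.

We first strengthen \eqref{dupin}. For small $\phi$, the point $(x,e^{i\phi}\nu)$ lies in $\mathcal U$. The eigenspace of $\sigma$ at this point is $e^{i\phi/2}E_\sigma$, and by \eqref{gradient} the vector $c$ is unchanged. So $\re(e^{i\phi/2}\la w,c\ra)=0$ for all $w\in E_\sigma$ and all small $\phi$. Hence $c\in F_\sigma^\perp$, and
\begin{equation}\label{cubic}
\la C(v,v,v),\nu\ra=0
\end{equation}
for every $v\in E_\sigma$, at every point of $\mathcal U$.

Now let $u$ be $v$ or $iv$. Take a curve in $X$ with initial velocity $u$. Transport $\nu$ parallelly along it, and extend $v$ to a unit section of $E_\sigma$, with covariant derivative $\dot v$. Differentiating \eqref{cubic} gives
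\begin{equation}\label{first}
\la(\nabla_uC)(v,v,v),\nu\ra=-3\la\dot v,c\ra .
\end{equation}
The derivative of $\sigma$ is $\re\la u,c\ra=0$, so differentiating $Av=\sigma v$ gives $(\sigma-A)\dot v=\dot Av$. Here $\la w,\dot Av\ra=\la C(u,v,w),\nu\ra$. Thus $\dot Av=c$ when $u=v$, and $\dot Av=-ic$ when $u=iv$.

The operators $\sigma\pm A$ preserve $F_\sigma^\perp$ and are invertible there. As $A$ is antilinear, the component of $\dot v$ in $F_\sigma^\perp$ is $(\sigma-A)^{-1}c$ when $u=v$, and $-i(\sigma+A)^{-1}c$ when $u=iv$. Put
\[
D=(\nabla_{iv}C)(v,v,v)-i(\nabla_vC)(v,v,v).
\]
By \eqref{first},
\[
\la D,\nu\ra=3i\big\la(\sigma+A)^{-1}c+(\sigma-A)^{-1}c,\,c\big\ra
=6i\sigma\big\la(\sigma^2-A^2)^{-1}c,\,c\big\ra .
\]
On the other hand, $D=6i\,(Q(v,A_qv)-q)$ by Lemma \ref{ricci}. Since
\[
\la Q(v,A_qv),\nu\ra=\la A_qv,A_\nu v\ra=\sigma\la A_qv,v\ra=\sigma|q|^2,
\]
we also have $\la D,\nu\ra=6i\sigma(|q|^2-1)$. Comparing the two expressions, we obtain \eqref{key}.
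\end{proof}

\section{Dupin Hopf hypersurfaces in $\CP^n$}

Let $M$ be a compact Dupin Hopf hypersurface. We begin with some notation.

Since $\CP^n$ is simply connected, $M$ has a unit normal field $\eta$. Let $S$ be the shape operator, and let $\mathcal D\subset TM$ be the orthogonal complement of $J\eta$. The principal curvature of $J\eta$ is constant by Maeda \cite{Mae}. After replacing $\eta$ by $-\eta$ if necessary, we write it as
\[
2\cot 2r,\qquad 0<r\leq\pi/4 .
\]
We write each eigenvalue of $S|_{\mathcal D}$ at $y\in M$ as $\cot(r-\theta)$, with $\theta\in\mathbb R/\pi\mathbb Z$ represented in $(-\pi/2,\pi/2]$. We call these $\theta$ the \emph{angles} at $y$. No angle equals $r$.

Consider the focal map
\[
\varphi:M\to\CP^n,\qquad \varphi(y)=\exp_y(r\eta).
\]
The kernel of $d\varphi$ is spanned by $J\eta$ and the eigenvectors in $\mathcal D$ of angle $0$. We use the following theorem of Cecil and Ryan \cite[Theorem 1]{CR82}. If $\varphi$ has constant rank near $y$, then it maps a neighborhood of $y$ onto a complex submanifold $X$, and this neighborhood lies on the tube of radius $r$ over $X$.

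The map $(x,\nu)\mapsto\exp_x(r\nu)$ then identifies an open subset of $UX$ with a neighborhood of $y$. The Jacobi equation shows that its differential acts as follows (see \cite{CR82}).
\begin{itemize}
\item The horizontal lift of a unit vector $w\in E_s$ goes to a principal vector in $\mathcal D$ of length $|\cos r-s\sin r|$. Its angle $\theta$ satisfies $\cot\theta=s$.
\item A vertical unit vector orthogonal to $\nu$ and $i\nu$ goes to a principal vector in $\mathcal D$ of length $\sin r$ and angle $0$.
\end{itemize}

The eigenvalues of $A_\nu$ are symmetric about $0$. So the angles, counted with multiplicity, are symmetric under $\theta\mapsto-\theta$ on the open dense set where $\varphi$ has locally constant rank. By continuity, they are symmetric on all of $M$. In particular no angle equals $-r$, and \emph{the number of angles in $(-r,r)$ is constant on $M$}.

Let $M^\circ$ be the open dense set where both the rank of $\varphi$ and the multiplicities of the principal curvatures are locally constant. At a point of $M^\circ$, the Dupin condition gives \eqref{dupin} for every positive eigenvalue of $A_\nu$. Hence Proposition \ref{identity} applies there.

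\subsection{Extremal angles}

Let $\theta_0\in(0,\pi/2)$ be an angle at a point $y_0$. For $y$ near $y_0$, the \emph{cluster} at $y$ consists of the angles at $y$ that are close to $\theta_0$. We say that $\theta_0$ is \emph{extremal} at $y_0$ if the cluster lies in $(0,\theta_0]$ for all $y$ near $y_0$, or lies in $[\theta_0,\pi/2)$ for all $y$ near $y_0$.

\begin{proposition}\label{extremal}
An extremal angle equals $\pi/4$.
\end{proposition}

\begin{proof}
Near $y_0$, the eigenvectors belonging to the cluster span a smooth subbundle $\mathcal E\subset\mathcal D$. Put $\kappa_0=\cot(r-\theta_0)$. By assumption, $S-\kappa_0$ is semidefinite on $\mathcal E$ with a fixed sign, and it vanishes on $\mathcal E_{y_0}$. So for every local section $v$ of $\mathcal E$, the function $\re\la(S-\kappa_0)v,v\ra$ has a local extremum at $y_0$. This gives
\begin{equation}\label{critical}
\re\la(\nabla_uS)v,v\ra=0\qquad\text{for all } u\in T_{y_0}M,\ v\in\mathcal E_{y_0}.
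\end{equation}

Let $y\in M^\circ$ tend to $y_0$. Let $\theta$ be any angle in the cluster at $y$, and let $v\in\mathcal E_y$ be a unit eigenvector for $\kappa=\cot(r-\theta)$. The function $\kappa$ is smooth near $y$, and $d\kappa(u)=\re\la(\nabla_uS)v,v\ra$. By \eqref{critical} and the continuity of $\nabla S$, we have $|d\kappa|\to0$. Put $\sigma=\cot\theta$, and let $\varepsilon$ be the norm of $d\sigma$ at $y$ in the metric of $M$. Then
\[
\sigma\to\sigma_0=\cot\theta_0\in(0,\infty),\qquad \varepsilon\to0 .
\]

We apply Proposition \ref{identity} to $\sigma$ on the local focal submanifold at $y$. The lengths recorded above give
\[
|m|\leq\varepsilon,\qquad |c_\tau|^2\leq 2(1+\tau)^2\varepsilon^2 .
\]
The eigenvalues $\tau\geq0$ that do not come from the cluster stay at a fixed positive distance from $\sigma_0$. They may be unbounded, but $(1+\tau)^2/|\sigma^2-\tau^2|$ is bounded for such $\tau$. So \eqref{key} becomes
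\begin{equation}\label{cluster}
\sigma^2-1=O(\varepsilon^2)+\sum_{\tau}\frac{|c_\tau|^2}{\sigma^2-\tau^2},
\end{equation}
where now $\tau$ runs only over the other eigenvalues that come from the cluster.

If at each $y$ we choose $\sigma$ to be the largest eigenvalue that comes from the cluster, then the sum in \eqref{cluster} is non-negative, and $\sigma_0\geq1$. If we choose the smallest, then the sum is non-positive, and $\sigma_0\leq1$. Therefore $\theta_0=\pi/4$.
\end{proof}

\subsection{The angles smaller than $r$}

\begin{proposition}\label{small}
Every angle in $(-r,r)$ is $0$. There are a compact connected complex manifold $X$, a holomorphic immersion $X\to\CP^n$, and a diffeomorphism $UX\to M$ given by $(x,\nu)\mapsto\exp_x(r\nu)$.
\end{proposition}

\begin{proof}
The pairs $(y,\theta)$, with $\theta\in[0,r]$ an angle at $y$, form a compact set on which $\theta<r$. Suppose that $\theta$ is positive somewhere on this set. Then its maximum $\theta_0\in(0,r)$ is an extremal angle. Proposition \ref{extremal} gives $\theta_0=\pi/4\geq r$, a contradiction. The first assertion follows by symmetry.

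The multiplicity of the angle $0$ is now constant, so $\varphi$ has constant rank. As $M$ is compact, the rank theorem factors $\varphi$ as a submersion $M\to X$ followed by an immersion $X\to\CP^n$, where $X$ is the space of connected components of the fibers. By the theorem of Cecil and Ryan, $X$ is a complex manifold and the immersion is holomorphic.

To $y\in M$ we attach its image $x\in X$ and the unit normal $\nu$ pointing back along the normal geodesic, so that $\exp_x(r\nu)=y$. This is an injective local diffeomorphism $M\to UX$. It is onto, because $M$ is compact and $UX$ is connected.
\end{proof}

\subsection{The angles bigger than $r$}

\begin{proposition}\label{big}
For the immersion of Proposition \ref{small}, we have $\|A_\nu\|\leq1$ for every unit normal $\nu$. If $r=\pi/4$, then $A_\nu=0$ for every $\nu$.
\end{proposition}

\begin{proof}
The non-negative eigenvalues of the operators $A_\nu$ are the cotangents of the angles in $[r,\pi/2]$. Suppose that one of these eigenvalues is positive. By compactness, there is a smallest angle $\theta_1$ in $[r,\pi/2]$ among all points of $M$, and $r<\theta_1<\pi/2$. This angle is extremal, so $\theta_1=\pi/4$. Hence $r<\pi/4$, and all eigenvalues have absolute value at most $1$.
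\end{proof}

We can now prove the classification.

\begin{theorem}\label{main}
Let $M\subset\CP^n$ be a compact Hopf hypersurface. The following are equivalent.
\begin{enumerate}
\item $M$ is Dupin.
\item $M$ is a tube over a linear subspace, or a tube of radius less than $\pi/4$ over one of the submanifolds \eqref{list}.
\item $M$ is taut.
\end{enumerate}
In this case the focal set $\varphi(M)$ is parallel.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Let $X$ be as in Proposition \ref{small}. We may assume that $X$ is not a point. By Proposition \ref{big}, we have $|Q(v,v)|\leq1$ for every unit tangent vector $v$. So the holomorphic sectional curvature $4-2|Q(v,v)|^2$ of $X$ is at least $2$.

The theorem of Ros \cite{Ros} states that a compact immersed complex submanifold of $\CP^n$, whose holomorphic sectional curvature is at least half of the ambient one, is a linear subspace or one of the embedded submanifolds \eqref{list}. In the second case $r<\pi/4$, by Proposition \ref{big}.

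$(2)\Rightarrow(3)$. Let $X$ be parallel. In the unit sphere of its linear span, $\widetilde X$ is the orbit of a highest weight vector under the isotropy representation of an irreducible Hermitian symmetric space. So $\widetilde X$ is taut by \cite{BS}. The hypersurface $\widetilde M$ is an embedded tube over $\widetilde X$, and such a tube is taut by \cite{Pin}.

$(3)\Rightarrow(1)$. By \cite{Pin}, the hypersurface $\widetilde M$ is Dupin. The horizontal lift of a principal vector in $\mathcal D$ is a principal vector of $\widetilde M$ with the same principal curvature. Since the principal curvature of $J\eta$ is constant, $M$ is Dupin.
\end{proof}

\begin{remark}
Every radius less than $\pi/4$ occurs in Theorem \ref{main}. Indeed, if $X$ is in \eqref{list}, then $\widetilde X$ has no focal point at distance less than $\pi/4$. On a taut submanifold, a nondegenerate local minimum of a distance function is its unique global minimum. So these tubes are embedded.

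Many of them are not in Takagi's list \cite{Tak}, and so are not homogeneous. Examples are the tubes over $v_2(\CP^2)$ and over $\CP^2\times\CP^2$.
\end{remark}

\begin{corollary}\label{complex}
For a compact complex submanifold $X\subsetneq\CP^n$, the following are equivalent.
\begin{enumerate}
\item $X$ is Dupin.
\item $X$ is taut.
\item $X$ is a linear subspace or one of the submanifolds \eqref{list}.
\end{enumerate}
\end{corollary}

\begin{proof}
A tube $M$ of small radius $r$ over $X$ is a compact Hopf hypersurface, and $\varphi(M)=X$. By definition, $X$ is Dupin if and only if $M$ is. By \cite{Pin}, $X$ is taut if and only if $M$ is. Now apply Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{CR}
Let $M\subset\CP^n$ be a compact Hopf hypersurface. If $M$ or $\widetilde M$ is proper Dupin, then $M$ is homogeneous and $\widetilde M$ is isoparametric.
\end{corollary}

\begin{proof}
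The principal curvatures of $\widetilde M$ are the eigenvalues of $S|_{\mathcal D}$ together with the constants $\cot r$ and $-\tan r$. So under either hypothesis, $M$ is Dupin and its angles are continuous functions with constant multiplicities.

By the symmetry $\theta\mapsto-\theta$, an angle that equals $0$ or $\pi/2$ at one point does so everywhere. Any other positive angle stays in $(0,\pi/2)$. Its maximum and its minimum are extremal, so it is identically $\pi/4$ by Proposition \ref{extremal}. Hence $M$ and $\widetilde M$ have constant principal curvatures, and $M$ is homogeneous by \cite{Kim}.
\end{proof}

The counterexamples of Miyaoka and Ozawa \cite{MO} are preimages under the fibration $S^7\to S^4$. They have the form $\widetilde M$ with $M\subset\CP^3$, so the Hopf condition cannot be dropped from Corollary \ref{CR}.

\section{Complex hypersurfaces with the spherical two-piece property}

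Tautness cannot be weakened to the spherical two-piece property in Corollary \ref{complex}. For real submanifolds, such intermediate notions of tautness are studied by Curtin \cite{Cur}. In complex codimension one we can list all the examples.

\begin{theorem}\label{twopiece}
Let $X\subset\CP^n$ be a smooth complex hypersurface of degree $d\geq2$. Then $X$ has the spherical two-piece property if and only if, in suitable unitary coordinates, it is defined by
\[
a_0x_0^2+\dots+a_nx_n^2=0,\qquad a_0=a_1=a_2\geq a_3\geq\dots\geq a_n>0 .
\]
Such a quadric is taut only when all the $a_j$ are equal.
\end{theorem}

\begin{proof}
The last assertion follows from Corollary \ref{complex}. Let $F$ be the equation of $X$. We identify tangent and normal vectors of $X$ with their horizontal lifts to $\widetilde X$.

Suppose first that $F$ has the stated form, with $a_0=1$. We argue by Lagrangian duality, as in the S-lemma. Let $x$ be a local maximum of $\re\la\cdot,p\ra$ on $\widetilde X$, where $p\neq0$. Rotating $x$ by small phases shows that $\mu=\la x,p\ra$ is real and non-negative. It is positive, because $\la\cdot,p\ra$ is an open map on the punctured cone $\{F=0\}\setminus\{0\}$. So $z_0=\mu x$ is a local minimum of $|z-p|^2$ on this cone.

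There is therefore a multiplier $t\in\mathbb C$ such that
\[
L(z)=|z-p|^2+\re(tF(z))
\]
is critical at $z_0$, and $|u|^2+\re(tF(u))\geq0$ on the tangent hyperplane of the cone. For a suitable $\phi$, we have $\re(tF(u))=-|t||u|^2$ on the real three-dimensional space $e^{i\phi}\mathbb R^3\subset\mathbb C^3\times\{0\}$. This space meets the tangent hyperplane nontrivially, so $|t|\leq1$. Then $L$ is convex, and $z_0$ is a global minimum of $|z-p|^2$ on the cone. Hence $x$ is a global maximum.

\medskip
Conversely, assume that $X$ has the spherical two-piece property. As $X$ is real analytic and not linear, the points of $UX$ where $A_\nu\neq0$ and the multiplicities are locally constant form an open dense set. Let $(x,\nu)$ be such a point, let $\sigma=\|A_\nu\|$, and let $v\in E_\sigma$ be a unit vector.

For $0<t<1/\sigma$, the point $x$ is a nondegenerate local maximum of $\re\la\cdot,x+t\nu\ra$, and hence a global one. So it is also a global maximum for $p=x+\nu/\sigma$. Along the geodesic of $\widetilde X$ with velocity $v$, the first two derivatives of $\re\la\cdot,p\ra$ vanish at $x$. The third derivative, which is $\re\la C(v,v,v),\nu\ra/\sigma$, must then vanish too. By \eqref{gradient}, the eigenvalue $\sigma$ satisfies \eqref{dupin}.

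For a hypersurface of a sphere, the curvature surfaces of a principal curvature that satisfies the Dupin condition are open parts of round spheres, and the focal point is constant along them (see \cite{CR85,CR15}). We apply this to a thin tube over $\widetilde X$. We obtain a circular arc $x(s)$ in $\widetilde X$ through $x$, with velocity in $E_\sigma$, along which $\sigma$ is constant and $\nu(s)=\sigma(p-x(s))$ is normal.

Take the angle on the circle as the parameter $s$, and put $z=e^{is}$. The vectors $zx(s)$ and $z\overline{\nu(s)}$ are polynomials in $z$ of degree at most $2$. The first defines a nonconstant map $f:\CP^1\to X$ of degree $k\leq2$. If $k=1$, its image is a line, and $Q(x',x')=0$. This contradicts $\sigma>0$, so $k=2$.

The vector $\overline{\nu(s)}$ is proportional to the gradient of $F$ at $x(s)$. So the second polynomial defines the composition of $f$ with the Gauss map of $X$. As $X$ is smooth, this composition has degree $2(d-1)$. Hence $d=2$.

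Choose unitary coordinates in which $F=\sum a_jx_j^2$ with $a_0\geq\dots\geq a_n>0$, and put $P=\operatorname{diag}(a_0,\dots,a_n)$. Differentiating $F=0$ twice gives
\begin{equation}\label{quadric}
|Q(u,u)|=|F(u)|/|Px|
\end{equation}
for each horizontal tangent vector $u$ at $x$.

The polynomial $zx(s)$ is a section of $\mathcal O(2)^{n+1}$ without zeros on $\CP^1$. So the factor of proportionality in $\overline{p-x(s)}=\lambda Px(s)$ is constant. Differentiating, we get $\lambda Px'=-\overline{x'}$. Thus the velocity $x'$ at $x$ lies in an eigenspace $W$ of $P$, and it is a complex multiple of a real vector. If $a$ is the eigenvalue of $W$, then $\sigma|Px|=a$ by \eqref{quadric}.

Since $\la x',x\ra=0$, that real vector is orthogonal to the real and imaginary parts of the component $x_W$ of $x$. If $\dim W=1$, this forces $x_W=0$. If $\dim W=2$, it forces the two coordinates of $x_W$ to be linearly dependent over $\mathbb R$. Both conditions define nowhere dense subsets of $X$. So on a dense subset of $X$, the number $\sigma|Px|$ is an eigenvalue of $P$ of multiplicity at least $3$. By continuity, this holds on all of $X$.

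Finally, take a point of $X$ with $x_0=0$. The first basis vector is a horizontal tangent vector there, so $\sigma|Px|=a_0$ by \eqref{quadric}. Therefore $a_0=a_1=a_2$.
\end{proof}

\appendix
\section{The curvature computation for Proposition 2.1}\label{app}

We keep the notation of Section 2.

\begin{lemma}\label{ricci}
For a unit tangent vector $v$ and $q=Q(v,v)$, we have
\[
(\nabla_{iv}C)(v,v,v)-i(\nabla_vC)(v,v,v)=6i\big(Q(v,A_qv)-q\big).
\]
\end{lemma}

\begin{proof}
As $C$ is complex trilinear, the left side is $(\nabla^2_{iv,v}Q-\nabla^2_{v,iv}Q)(v,v)$. By the Ricci identity, it equals
\[
R^\perp(iv,v)q-2Q\big(R(iv,v)v,\,v\big).
\]
The curvature tensor $\overline R$ of $\CP^n$ satisfies $\overline R(iv,v)v=4iv$, and $\overline R(iv,v)\mu=2i\mu$ for every normal vector $\mu$. The Gauss and Ricci equations give
\begin{align*}
R(iv,v)v&=4iv+A_q(iv)-A_{iq}v=4iv-2iA_qv,\\
R^\perp(iv,v)q&=2iq+Q(iv,A_qv)-Q(v,A_q(iv))=2iq+2iQ(v,A_qv).
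\end{align*}
Substituting these two expressions proves the lemma.
\end{proof}

\end{document}
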